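\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\tH}{\widetilde{H}}
\DeclareMathOperator{\pll}{polylog}

\title{Embedded graph list 3-coloring and heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an $n$-vertex graph drawn in a surface of Euler genus $g$ so that all but $k$ faces have length four. For orientable surfaces, Bang, Dvo\v{r}\'ak, Heath and Lidick\'y solved 3-precoloring extension in time $n^{g+O(1)}$ times a factor that is at least $2^k$. We solve this problem and its list version in all surfaces in time $2^{O(g+k)}n^{O(1)}$, and in every fixed surface in time $2^{O(\sqrt{k\log k\log n})}n^{O(1)}$. The number of precolored vertices and the lengths of the faces are unrestricted. Under the Satisfiability Hypothesis, the powers of $k$ and $\log n$ in these exponents are optimal, already in the plane.
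\end{abstract}

\section{Introduction}

Although 3-coloring is NP-complete for plane graphs, it becomes tractable in any fixed surface when almost all faces have length four. Such \emph{near-quadrangulations} are the central case in the algorithm of Dvo\v{r}\'ak, Kr\'al' and Thomas~\cite{dkt6,dkt7} for coloring embedded triangle-free graphs, which allows a bounded number of precolored vertices. Dvo\v{r}\'ak and Lidick\'y~\cite{dl} and Dvo\v{r}\'ak and Pek\'arek~\cite{dp} used flows in the dual to handle plane graphs with one or two precolored faces.

Bang, Dvo\v{r}\'ak, Heath and Lidick\'y~\cite{bdhl} extended the flow method to all orientable surfaces and all precolorings. For a face $f$ of a graph $H$, let $I_f$ be the set of multiples of three in $[-|f|,|f|]$ with the same parity as $|f|$. Put $q^\star(H)=\prod_f|I_f|$ and $b^\star(H)=1+\sum_f\max I_f$.

\begin{theorem}[Bang et al.~\cite{bdhl}]\label{thm-old}
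For each orientable surface of Euler genus $g$ there is a function $\gamma$ with the following property. Given a simple $n$-vertex graph $H$ with a 2-cell drawing in this surface, one can decide whether a precoloring of a set $S\subseteq V(H)$ extends to a 3-coloring in time
$$O\bigl(q^\star(H)b^\star(H)n+q^\star(H)\min(n^g(n^2+|S|^3),\ \gamma(|S|)n^2\pll n)\bigr).$$
\end{theorem}

When $S$ is large, the degree of this polynomial grows with the genus. Furthermore, if $n\ge3$ and $k$ faces have length other than four, then $q^\star(H)\ge2^k$, and $q^\star(H)$ is much larger if these faces are long. We improve the dependence on both $g$ and $k$, in a wider setting:
\begin{itemize}
\item The surface is a part of the input and may be non-orientable.
\item Each vertex may have its own list of allowed colors.
\end{itemize}

\begin{theorem}\label{thm-main}
Let $H$ be a simple $n$-vertex graph given with a 2-cell drawing in a surface of Euler genus $g$ in which $k$ faces have length other than four, and with a list $L(v)\subseteq\{0,1,2\}$ for each vertex $v$. A deterministic algorithm finds a proper coloring of $H$ from these lists, or reports that there is none, in time
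$$\min\Bigl(2^{O(g+k)},\ \ n^{O(g)}\cdot2^{O\left(\sqrt{(g+1)k\log(k+2)\log n}\right)}\Bigr)\cdot n^{O(1)}.$$
\end{theorem}

By the first bound, the problem is fixed-parameter tractable in $g+k$, however many vertices are precolored. In a fixed surface, the second bound is at most $n^{O(1+\sqrt k)}$. We do not optimize the factor $n^{O(1)}$, but see Section~\ref{sec-final}.

The square root suggests that time $2^{O(\sqrt k)}n^{O(1)}$ might be possible in the plane. The following reduction is strong evidence that it is not.

\begin{theorem}\label{thm-hard}
Given a 3-CNF formula with $N$ clauses and a positive integer $r\le N$, one can construct in time $2^{O(r)}N^{O(1)}$ a simple connected plane graph with $O(N^2/r)$ faces of length six and all other faces of length four, together with a precoloring that extends to a 3-coloring if and only if the formula is satisfiable.
\end{theorem}

The \emph{Satisfiability Hypothesis} of Stearns and Hunt~\cite{sh} states that for no $\varepsilon>0$ can satisfiability of CNF formulas of length $N$ be decided in time $O(2^{N^{1-\varepsilon}})$. It is weaker than the Exponential Time Hypothesis, whose refutation was announced in 2026; see~\cite{mit}. Under the Satisfiability Hypothesis, our theorems determine the region of achievable exponents, apart from its boundary.

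\begin{corollary}\label{cor-region}
Let $\alpha,\beta\ge0$. If $\alpha>1/2$ and $\alpha+\beta>1$, then 3-precoloring extension in any fixed surface can be solved in time $2^{O(k^\alpha\log^\beta n)}n^{O(1)}$. If $\alpha<1/2$ or $\alpha+\beta<1$, then such an algorithm for the plane would refute the Satisfiability Hypothesis.
\end{corollary}

Bang et al.\ also treat homomorphisms to odd cycles, and we work in this generality. For an odd integer $m\ge3$ and lists $L(v)\subseteq\Z_m$, an \emph{$L$-coloring} assigns to each vertex a color from its list so that the colors of adjacent vertices differ by $\pm1$.

\begin{theorem}\label{thm-maingen}
For each fixed odd $m\ge3$, Theorem~\ref{thm-main} holds for $L$-colorings with lists contained in $\Z_m$.
\end{theorem}

We use the classical representation of colorings by height functions. The first bound comes from a short mixed-integer program. For the second one, we push the heights up as far as possible. The coloring is then held in place by chains of rigid subgraphs, which we use as separators, much as Marx and Pilipczuk~\cite{mp} use shortest paths in Voronoi diagrams. The obstacle is that a chain can weave among the exceptional faces in exponentially many ways. We show that two chains running side by side determine their own route, and that Euler's formula leaves few other possibilities.

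We proceed as follows.
\begin{itemize}
\item Section~\ref{sec-prelim} introduces heights, and Section~\ref{sec-ip} proves the first bound.
\item Section~\ref{sec-prox} removes the dependence on the lengths of the faces.
\item Sections~\ref{sec-clus}--\ref{sec-cover} construct the chains and show how to find them.
\item Section~\ref{sec-alg} completes the proof of Theorem~\ref{thm-maingen}.
\item Section~\ref{sec-hard} proves Theorem~\ref{thm-hard} and Corollary~\ref{cor-region}.
\end{itemize}

\section{Preliminaries}\label{sec-prelim}

Until the end of Section~\ref{sec-alg}, $H$ is a graph as in Theorem~\ref{thm-maingen}, drawn in a surface $\Sigma$, with non-empty lists and $n\ge2$. Note that $g,k=O(n^2)$. Fix a spanning tree $T$ of $H$, a face $f_0$, and a vertex $v_0$ incident with $f_0$. The \emph{holes} are $f_0$ and the faces of length other than four. Each face has a \emph{center}, where the dual vertex is drawn. We say that a subset of $\Sigma$ contains a hole if it contains its center.

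\subsection*{Windings and heights}

Each edge gives two directed edges, and all numerical functions on directed edges change sign under reversal. For an $L$-coloring $\varphi$, the \emph{increment} $\omega_\varphi(e)$ of $e=(v,w)$ is the element of $\{-1,1\}$ congruent to $\varphi(w)-\varphi(v)$ modulo $m$. The \emph{winding} of a face is the sum of the increments along its boundary, traversed in a fixed direction. It is divisible by $m$, and so it is zero for every 4-face.

Let $O$ be a set of faces containing $f_0$. We call these faces \emph{open} and the others \emph{closed}. Let $\Sigma_O$ be obtained from $\Sigma$ by removing one point from each open face. We describe its fundamental group by a tree--cotree decomposition~\cite{epp2}. Take a spanning forest $T^\star$ of the dual that does not cross $T$ and has exactly one open face, the root, in each component. There remain $g+|O|-1$ edges that are neither in $T$ nor crossed by $T^\star$. Label them by the generators of a free group $\Gamma$, and label the edges of $T$ by $1$. Proceeding from the leaves of $T^\star$, label the other edges so that the product around each closed face is $1$. Reversing an edge inverts its label. The labels $\lambda(e)$ are words of length at most $2|E(H)|$, and a closed walk has label $1$ exactly when it is contractible in $\Sigma_O$.

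The \emph{cover} $\tH$ has vertex set $V(H)\times\Gamma$, and each $e=(v,w)$ lifts to the edges from $(v,\gamma)$ to $(w,\gamma\lambda(e))$. With the lifts of the closed faces, it forms a simply connected complex. Functions on $H$ are evaluated on $\tH$ through the projection.

A \emph{chart} for $\varphi$ consists of $O$, the labels, and a function $\theta$ from directed edges to $m\Z$ whose sum around each closed face is the winding of that face. Given these windings, we compute such a function along $T^\star$, and its values are polynomially bounded. Since the cover is simply connected, there is a \emph{height function} $h:V(\tH)\to\Z$, unique up to adding a multiple of $m$, such that
$$h(v)\equiv\varphi(v)\pmod m\qquad\text{and}\qquad h(w)-h(v)=\omega_\varphi(e)-\theta(e)$$
for every vertex $v$ and every directed edge $e=(v,w)$ of $\tH$.

\subsection*{Parallel curves}

Let $\Sigma'$ be obtained from $\Sigma$ by removing the interiors of $K$ disjoint disks and marking $p\ge1$ points. An \emph{arc} is a simple curve that meets the boundary of $\Sigma'$ exactly in its ends. An arc is \emph{trivial} if it cuts off a disk with no marked point, and a simple closed curve is \emph{trivial} if it bounds such a disk. The following fact is standard.

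\begin{observation}\label{obs-par}
A system of disjoint non-trivial arcs avoiding the marked points can be divided into $O(g+K+p)$ sequences, called \emph{parallel classes}, so that any two successive arcs of a class cut off a rectangle containing no marked point and no other arc of the system. The same holds for closed curves, with annuli in place of rectangles.
\end{observation}
\begin{proof}
Cut along the arcs. If a piece $Q$ has $d_Q$ copies of arcs in its boundary, then $\sum_Q(\chi(Q)-d_Q/2)=2-g-K$. An unmarked rectangle contributes $0$, any other unmarked piece at most $-d_Q/6$, and a marked piece at most $1-d_Q/2$. Thus all but $O(g+K+p)$ arcs have unmarked rectangles on both sides. These rectangles cannot close up cyclically, since $\Sigma'$ is connected and $p\ge1$. For closed curves, argue in the same way from $\sum_Q\chi(Q)=2-g-K$, noting that at most $g$ curves are one-sided and at most $g$ pieces are M\"obius bands.
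\end{proof}

\section{Heights and integer programming}\label{sec-ip}

When the increments sum to zero on every cycle, list 3-coloring reduces to detecting a cycle of positive weight in a graph of vertex--residue pairs; see~\cite{convex}. We add one integer variable for each generator, as is done in periodic scheduling~\cite{lp}, and apply the following result.

\begin{theorem}[{Luo~\cite[Theorem 1.1]{luo}}]\label{thm-luo}
Given a rational system of linear inequalities of bit length $M$ in $d$ integer variables and any number of real variables, a deterministic algorithm finds a solution or reports infeasibility in time $2^{O(d)}M^{O(1)}$.
\end{theorem}

\begin{lemma}\label{lemma-fpt}
One can find an $L$-coloring of $H$, or decide that there is none, in time $2^{O(g+k)}n^{O(1)}$.
\end{lemma}
\begin{proof}
Let the open faces be the holes, so that $\Gamma$ has $d\le g+k$ generators. A vector $u\in\Z^d$ defines a homomorphism $\Gamma\to\Z$; let $u(e)$ be the image of $\lambda(e)$. The functions $e\mapsto u(e)$ are exactly the integer functions that vanish on $T$ and sum to zero around every closed face. By summing increments along $T$, we see that the $L$-colorings are the reductions modulo $m$ of the functions $h:V(H)\to\Z$ that respect the lists and, for some $u$, satisfy
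\begin{equation}\label{eq-h}
|h(w)-h(v)+m\,u(e)|=1\qquad\text{for every }e=(v,w).
\end{equation}

After adding $m$ to $h$ if necessary, the parities of $h$ form a fixed proper 2-coloring of $T$. Call $t\in\Z$ \emph{allowed} at $v$ if it has the parity of $v$ in this 2-coloring and $t\bmod m\in L(v)$. The edges labeled by the generators determine $u$ modulo two, say $u=\pi+2z$ with $\pi$ known. With these parities, $h(w)-h(v)+m\,u(e)$ is odd on $T$ and on the generator edges. It sums to zero around each closed face, which has length four, so it is odd on all edges by induction along $T^\star$. Hence (\ref{eq-h}) can be replaced by $h(v)\le h(w)+m\,u(e)+1$ for all directed edges.

Introduce real variables $y_{v,t}$ for $t\in\Z$, with the convention $y_{v,t+2m}=y_{v,t}-1$; this leaves $2m$ variables for each vertex. We require $z\in\Z^d$ and
\begin{align*}
y_{v,t+1}&\le y_{v,t},&&\text{with equality unless $t$ is allowed at $v$},\\
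y_{v,t}&\le y_{w,\,t-1-m\pi(e)}+z(e)&&\text{for every }e=(v,w).
\end{align*}
A function $h$ as above gives the solution $y_{v,t}=\lfloor(h(v)-t)/(2m)\rfloor$. Conversely, given a solution, let $h(v)=\max\{t:y_{v,t}\ge0\}$. The first constraint shows that $h(v)$ is allowed at $v$. The second one, for $t=h(v)$, gives $y_{w,\,h(v)-1-mu(e)}\ge0$, which is the required inequality. Now apply Theorem~\ref{thm-luo}.
\end{proof}

\section{Windings close to a known coloring}\label{sec-prox}

For the second bound, we add the edges one at a time, as in iterative compression~\cite{rsv}. Let
$$\ell=\left\lceil\frac{\log n}{\log(g+k+2)}\right\rceil\qquad\text{and}\qquad\kappa=g+1+k/\ell.$$
With this choice, $(g+k+2)^{O(\ell)}$ is polynomial in $n$. Our goal is the following lemma.

\begin{lemma}\label{lemma-step}
Given an edge $e_0$ of $H$ incident with two distinct faces and an $L$-coloring $\varphi_0$ of $H-e_0$, one can find an $L$-coloring of $H$, or decide that there is none, in time $n^{O(\sqrt{(g+1)\kappa})}$.
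\end{lemma}

The coloring $\varphi_0$ is needed only to approximate the windings.

\begin{lemma}\label{lemma-prox}
If $H$ has an $L$-coloring, then it has one whose winding on each face not incident with $e_0$ differs from that of $\varphi_0$ by $O(g+k+1)$.
\end{lemma}
\begin{proof}
Let $\varphi$ be an $L$-coloring of $H$ that differs from $\varphi_0$ on as few vertices as possible, and let $\delta=(\omega_\varphi-\omega_{\varphi_0})/2$ on $H-e_0$. Remove a small disk from the face of $H-e_0$ containing $e_0$ and from each other face of length other than four. Mark the ends of $e_0$.

In the faces with a removed disk, join the midpoints of the edges with $\delta\ne0$ to this disk by disjoint segments. Around any other face $\delta$ sums to zero, so we can pair the edges with $\delta=1$ and those with $\delta=-1$ by disjoint segments. The segments form disjoint arcs and closed curves. Each of them has a positive side, and $\varphi-\varphi_0$ increases by $2$ modulo $m$ when we cross to that side. On each region between the curves, $\varphi-\varphi_0$ is constant. The difference of the two windings of a face is twice the signed number of ends of arcs in it, and trivial arcs contribute zero.

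By Observation~\ref{obs-par}, it suffices to show that the signed number of arcs in each parallel class is less than $2m$ in absolute value. Suppose not. Two successive arcs of the class border a common region, since only trivial curves lie between them. Thus, as we cross the class, $\varphi-\varphi_0$ takes the value zero at least twice. Hence two arcs cut off an unmarked rectangle such that $\varphi=\varphi_0$ at the outer end of every edge leaving it, and $\varphi\ne\varphi_0$ at the inner end. Replacing $\varphi$ by $\varphi_0$ in this rectangle gives an $L$-coloring of $H$ that contradicts the choice of $\varphi$.
\end{proof}

From now on, we assume that $H$ has an $L$-coloring, fix one such coloring $\varphi$ as in Lemma~\ref{lemma-prox}, and write $\omega=\omega_\varphi$.

We say that an object \emph{can be guessed} from some data if it appears on a list computed in polynomial time from these data and the input of Lemma~\ref{lemma-step}. The degrees of the polynomials never depend on $g$ or $k$. A bounded number of successive guesses is again a guess. Computations based on wrong guesses are abandoned if they fail or exceed their time bound.

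A chart is \emph{light} if at most $5\ell$ holes are closed and at most two faces other than holes are open. By Lemma~\ref{lemma-prox} and the choice of $\ell$, every light chart for $\varphi$ can be guessed; for the two faces incident with $e_0$, we simply try all windings.

\section{Clusters}\label{sec-clus}

A \emph{raise} on a subgraph $X$ of $H$ is a function $\rho:V(X)\to\Z_{\ge0}$ such that $\varphi(v)+2\rho(v)\in L(v)$ for every $v\in V(X)$ and
\begin{equation}\label{eq-raise}
\omega(e)+2\rho(w)-2\rho(v)\le1
\end{equation}
for every directed edge $e=(v,w)$ of $X$. If $\rho$ is a raise on $H$, then $\varphi+2\rho$ is an $L$-coloring with the same windings. Among the finitely many raises on $H$ with $\rho(v_0)=0$, take one with the largest sum and replace $\varphi$ by $\varphi+2\rho$. We can thus assume that \emph{zero is the only raise on $H$ that vanishes at $v_0$}.

The constant $m$ is a raise, and the minimum of two raises is a raise. Hence each subgraph $X$ has a least everywhere positive raise $\rho_X$. It can be computed from the colors on $X$, by starting from the constant $1$ and making only forced increases. Extend $\rho_X$ by zero outside of $X$. If $X$ is non-empty and $v_0\notin V(X)$, then some directed edge of $H$ violates (\ref{eq-raise}) for $\rho_X$. Let $e_X$ be the first such edge in a fixed ordering of the directed edges. Its head lies in $X$, and it is not an edge of $X$.

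A connected subgraph is \emph{small} if it lies in an open disk that contains at most $\ell$ holes and does not contain $f_0$. Its \emph{filling} is its union with all the disks avoiding $f_0$ that are bounded by its cycles. A thin neighborhood of a filling is a disk. The fillings of two disjoint small subgraphs are disjoint or nested.

The next construction is modeled on the branching algorithm of Edmonds~\cite{edm}. We maintain disjoint subgraphs covering $V(H)$, starting with the single vertices. A \emph{ring} is a cyclic sequence $X_1,\ldots,X_q$ of $q\ge1$ distinct current subgraphs such that the tail of each $e_{X_i}$ lies in $X_{i-1}$, with indices modulo $q$. We identify it with the union of the subgraphs $X_i$ and the edges $e_{X_i}$. As long as some ring is small, we replace its members by this union, which we call their \emph{successor}.

The subgraphs that appear in this process are \emph{preclusters}, and the final ones are \emph{clusters}. A cluster is \emph{outer} if it does not lie in the filling of another cluster. Below, rings are those that remain at the end, so none of them is small.

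\begin{lemma}\label{lemma-clus}
A raise on a precluster that vanishes at one vertex vanishes everywhere. Every ring consists of outer clusters. If $X\neq\{v_0\}$ is an outer cluster, then the tail of $e_X$ lies in an outer cluster.
\end{lemma}
\begin{proof}
We prove the first claim by induction. Let $\rho$ be a raise on the successor of $X_1,\ldots,X_q$. On each $X_i$, it is either zero or at least $\rho_{X_i}$. If it is zero on $X_{i-1}$, then the edge $e_{X_i}$ excludes the second possibility. The claim follows by going around the cycle.

Suppose that a ring has a member lying in the filling of a different outer cluster $X$. The members other than $X$ form a connected subgraph disjoint from $X$. Hence the whole ring lies in this filling and is small, a contradiction.

Finally, if the tail of $e_X$ were in a cluster that is not outer, this cluster would lie in the filling of $X$. The cluster $\{v_0\}$ is outer, so by repeatedly passing from a cluster $Y$ to the tail of $e_Y$, we would find a ring with a member that is not outer.
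\end{proof}

The subgraph drawn in the filling of a cluster $X$ is a plane graph with at most $\ell+1$ faces of length other than four. Let $\psi_X$ be the coloring of this subgraph returned by Lemma~\ref{lemma-fpt} when $X$ is precolored by $\varphi$. It is computed in polynomial time from $X$ and its colors.

A \emph{strand} is a sequence $X_1,\ldots,X_q$ of distinct outer clusters such that the tail of $e_{X_i}$ lies in $X_{i-1}$ for $i\ge2$. We identify it with the union of these clusters and edges. Its \emph{coloring} is $\psi_{X_1}\cup\cdots\cup\psi_{X_q}$.

\section{Guessing a strand}\label{sec-guess}

Fix a chart for $\varphi$ with height function $h$. A cluster whose filling contains no open face has disjoint isomorphic lifts in $\tH$. A \emph{lifted strand} is defined in the same way as a strand, using distinct lifts of such clusters and lifts of the edges $e_X$, with each cluster of $H$ used at most twice. It has at most $2n$ vertices and $2|E(H)|$ edges.

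\subsection*{Upper bounds on heights}

For a directed edge $e=(v,w)$ and $a\in\Z$, let $f_e(a)$ be the largest $b\le a+1-\theta(e)$ such that $b\equiv a+1-\theta(e)\pmod2$ and $b\bmod m\in L(w)$. For a walk $W$, let $f_W$ be the composition of these maps along $W$. They are non-decreasing on each parity class, and $f_e(h(v))$ is at least $h(w)$ and has the same parity. For $s,v\in V(\tH)$, let
$$U_s(v)=\min\{f_W(h(s)):W\text{ is a walk in $\tH$ from $s$ to $v$ of length at most }13n^2\},$$
where $\min\emptyset=\infty$. Then $U_s\ge h$. Although $\tH$ grows exponentially, we can evaluate $U_s$ by the usual method for paths constrained by a context-free language~\cite{bjm}.

\begin{lemma}\label{lemma-U}
Given the chart, $s$, $h(s)$ and $v$, the value $U_s(v)$ can be computed in polynomial time. If $s$ lies in the first cluster of a lifted strand $Z$, then each $v\in V(Z)$ is reached from $s$ by a walk $W$ of length at most $6n^2$ with $f_W(h(s))=h(v)$.
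\end{lemma}
\begin{proof}
Replace the directed edges of $H$ by directed paths of a common length, so that each step is labeled by at most one letter. The first step of the path replacing $e$ applies $f_e$, and the others apply the identity. Let $\gamma$ be the reduced word leading from $s$ to $v$. For each pair of ends, number of steps, initial value and factor of $\gamma$ (including the empty one), we tabulate the least final value of a walk whose label reduces to this factor. Only polynomially many values are reachable from $h(s)$.

A walk with at least two steps has one of two forms. Either it splits into two shorter walks whose reduced labels concatenate without cancellation, or it consists of a step, a walk with label $1$, and a step with the inverse label. Walks for the same table entry give values of the same parity, so by monotonicity each entry is determined by the entries with fewer steps.

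For the second claim, let $U^j$ be defined like $U_s$, using the walks in $Z$ of length at most $j$. Then $U^{j+1}$ is determined by $U^j$, and $0\le U^{2n}-h\le4n$ on $Z$. Hence the sequence stabilizes for some $j\le2n+4n^2$. At that point $(U^j-h)/2$ satisfies the conditions for a raise on $Z$, and it vanishes at $s$. By Lemma~\ref{lemma-clus} and the choice of the edges $e_X$, it vanishes on all clusters of $Z$ in turn.
\end{proof}

\subsection*{Exploration}

Given $U:V(\tH)\to\Z\cup\{\infty\}$, the \emph{exploration} from a vertex $t$ imitates the construction of the clusters, with $U$ in place of $h$. It maintains a sequence $Y_1,\ldots,Y_j$ of disjoint subgraphs of $\tH$, initially the single vertex $t$. In each step, it projects $Y_j$ to a subgraph $X$ of $H$ and computes $\rho_X$ from the colors $U\bmod m$. Among the directed edges $e=(v,w)$ of $\tH$ with $w\in V(Y_j)$ and
\begin{equation}\label{eq-test}
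U(w)-U(v)+\theta(e)+2\rho_X(w)-2\rho_X(v)>1,
\end{equation}
it selects the one whose projection comes first. If $v$ lies in some $Y_i$, then $Y_i,\ldots,Y_j$ are replaced by their union with the edges selected for them. Otherwise, the single vertex $v$ is appended to the sequence.

\begin{lemma}\label{lemma-explore}
Suppose that $U\ge h$, that $U=h$ on a lifted strand $Z$, and that $t$ lies in the last cluster of $Z$. Within $4|E(H)|$ steps and without leaving $Z$, the exploration from $t$ reaches the sequence of all clusters of $Z$ in reverse order.
\end{lemma}
\begin{proof}
We show by induction that each $Y_i$ is a lifted precluster in $Z$, and that as long as $Y_j$ is not the first cluster of $Z$, the selected edge is the lift of $e_X$. This lift belongs to $Z$, so $U=h$ at both its ends and it satisfies (\ref{eq-test}). For any other edge with head in $Y_j$, we have $U(w)-U(v)+\theta(e)\le\omega(e)$. Thus it can satisfy (\ref{eq-test}) only if its projection violates (\ref{eq-raise}), and then it comes after $e_X$.

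Suppose that $Y_i,\ldots,Y_j$ are united. They lie in one lifted cluster, since the selected edges between different clusters all point along $Z$. If $i=j$, then the union is the successor of $Y_j$. Otherwise, the successor of each of them meets the cyclically next one without being contained in it, and hence contains its successor. So they all have the same successor. Since their selected edges form a cycle, they are all the subgraphs from which this successor was formed. This completes the induction.

No directed edge is selected twice, and the exploration moves on from a cluster only after assembling all of it. The lemma follows.
\end{proof}

The next lemma is the heart of the algorithm. In cases (b) and (c), we are told nothing about the route of the strand, only how its ends are connected to those of a second strand.

\begin{lemma}\label{lemma-guess}
For $i\in\{1,2\}$, let $Z_i$ be a lifted strand with a vertex $s_i$ in its first cluster and a vertex $t_i$ in its last cluster. The projection of $Z_1$, with its clusters and their colors, can be guessed from the chart and the projections of
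\begin{itemize}
\item[(a)] a walk from $s_1$ to $t_1$; or
\item[(b)] a walk $R$ from $t_2$ to $s_1$ and a walk $R'$ from $s_2$ to $t_1$; or
\item[(c)] a walk $R$ from $s_1$ to $s_2$ and a walk $R'$ from $t_1$ to $t_2$, provided that $Z_1$ and $Z_2$ are disjoint.
\end{itemize}
\end{lemma}
\begin{proof}
By translating the cover and adding a multiple of $m$ to $h$, we can assume that one chosen vertex lies in $V(H)\times\{1\}$ and has height in $\{0,\ldots,m-1\}$. We can then guess its height, as well as the height difference along any given walk. By Lemma~\ref{lemma-explore}, it suffices to guess the position of $t_1$ and an efficiently computable function $U\ge h$ that equals $h$ on $Z_1$; we then guess when to stop the exploration. In case (a), take $U=U_{s_1}$.

In case (b), add to $H$ an auxiliary directed edge with the same ends and label as the projection of $R$, and with the map $a\mapsto a+h(s_1)-h(t_2)$. All lifts of $R$ have the same height difference. Hence the function $U=U_{s_2}$ computed with this additional edge still satisfies $U\ge h$. Applying Lemma~\ref{lemma-U} to $Z_2$ and then to $Z_1$ shows that $U=h$ on $Z_1$. The position of $t_1$ is given by $R'$.

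In case (c), let $U=\min(U_{s_1},U_{s_2})$, which equals $h$ on both strands. It remains to locate $t_1$. Call a vertex of $\tH$ \emph{red} if the exploration from it visits $s_1$ within $4|E(H)|$ steps and before visiting $s_2$, and \emph{blue} otherwise. This can be tested in polynomial time. By Lemma~\ref{lemma-explore} applied to initial parts of the strands, $Z_1$ is red and $Z_2$ is blue. The boundary of each face of $\tH$ has an even number of occurrences of red--blue edges; pair them by a fixed rule. This links the red--blue edges into \emph{tracks}, each of which can be followed step by step. We claim that a track leads from an edge of $R$ to an edge of $R'$ in polynomially many steps.

Let $W$ be the closed walk formed by $R$, $R'$ and a path in each of $Z_1$ and $Z_2$. Modulo two, $W$ is the boundary of a finite set $\Omega$ of faces. From any face of $\Omega$, follow the lift of the path in $T^\star$ towards the root. Before or upon reaching the open root face, it leaves $\Omega$ across an edge of $W$. This edge and the projection of the starting face determine the starting face. Thus $|\Omega|$ is at most $|W|$ times the number of faces of $H$.

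Now use only the pairings in the faces of $\Omega$. This cuts the tracks into parts of polynomial length. Each part meets the boundary of every face of $\Omega$ an even number of times, and therefore meets $W$ an even number of times. The walk $R$ traverses an odd number of red--blue edges, so some part meets $R$ an odd number of times. It contains no edge of $Z_1$ or $Z_2$, and so it meets $R'$. This proves the claim.

We guess the edge of $R$, the direction, the number of steps, and the position on $R'$ of the edge that is reached. These determine $t_1$.
\end{proof}

\section{Covering by few strands}\label{sec-cover}

We now show that on average, a strand consists of a bounded number of parts to which Lemma~\ref{lemma-guess} applies.

\begin{lemma}\label{lemma-count}
There is a constant $c$ and a family $\FF_1$ of partial colorings, computable in polynomial time, with the following properties. It contains $\psi_X$ for every outer cluster $X$. The clusters of any $K$ disjoint strands can be covered by at most $c(K+\kappa)$ substrands whose colorings belong to $\FF_1$.
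\end{lemma}
\begin{proof}
The family consists of all outcomes of the guesses described below. A single cluster is guessed by Lemma~\ref{lemma-guess}(a) with $s_1=t_1$, after closing the holes in its filling.

Take the spanning subgraph of the dual formed by the edges that do not cross $T$, and repeatedly delete leaves that are not holes. The complement of the resulting graph in $\Sigma$ is an open disk containing $T$. By Euler's formula, the holes and the vertices of degree at least three divide this graph into $O(g+k+1)$ paths (possibly closed), which we call \emph{walls}. In the complement of the centers of the holes, the homotopy class of a curve between two vertices of $H$ is determined by its sequence of directed wall crossings. A walk with a given sequence is easily constructed using $T$.

By at most $k/\ell$ cuts, divide the given strands so that the fillings of each contain at most $2\ell$ holes in total. The strands with their fillings have disjoint thin disk neighborhoods; remove their interiors to obtain a surface $\Sigma'$. On each boundary circle, mark a point next to a vertex of the first cluster and another one next to a vertex of the last cluster. A boundary segment with no marked point in its interior then follows a walk that passes monotonically through a substrand. If the segment ends on a wall, we omit the edge crossing the wall from this walk. It suffices to divide the boundary into $O(K+\kappa)$ segments whose substrands can be guessed.

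A component of the intersection of a wall with $\Sigma'$ is a \emph{stub} if it contains an end of the wall, and a \emph{gap} otherwise. There are $O(g+k+1)$ stubs, and the gaps are disjoint arcs. Mark the center of $f_0$. A \emph{finger} is a disk cut off by a gap and containing none of the points marked so far. Any two fingers are nested or disjoint. Hence at most $k/\ell$ fingers are minimal among those with more than $\ell$ holes; mark one hole in each of them. Now each trivial gap cuts off a finger with at most $\ell$ holes.

By Observation~\ref{obs-par}, the non-trivial gaps form $O(K+\kappa)$ parallel classes. Greedily discard at most $k/\ell$ of their rectangles so that each maximal run of the remaining ones, called a \emph{band}, contains at most $\ell$ holes. Cut the boundary of $\Sigma'$ at the marked points and at the ends of the non-trivial gaps that are not interior to a band. We obtain $O(K+\kappa)$ segments of two kinds.

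\medskip\noindent\emph{Sides of bands.}
Each of the two end gaps of a band passes through the center of a face that is not a hole and meets no other gap. Declare these two faces open, and choose their removed points $x$ and $x'$ just outside the band, next to the end gaps. Close the holes in the band and in the fillings of the at most two strands along it, and leave the other holes open. This chart is light.

Push the two end gaps towards the band onto the boundaries of the faces they traverse. The resulting walks can be guessed, since each is determined by two edges and a side of a wall. Together with the walks along the two sides of the band, they form a contractible closed walk. Lift it, along with the two substrands. If these run in opposite directions along the band, then Lemma~\ref{lemma-guess}(b) applies.

If they run in the same direction, then Lemma~\ref{lemma-guess}(c) applies, once we check that the lifts are disjoint. They could intersect only if they belonged to the same lift of one strand. Then the simple closed curve formed by an end gap and an arc through the disk of this strand would be contractible. It would therefore bound a disk containing neither $x$ nor $x'$. This is impossible, since a curve from $x$ to $x'$ through the band crosses it exactly once.

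\medskip\noindent\emph{Other segments.}
The interior of such a segment meets only stubs and trivial gaps. For each of these gaps, the segment contains the whole side of its finger. Consider the maximal fingers cut off by these gaps, which are pairwise disjoint. Give each of them weight equal to its number of holes, and give weight one to each end of a stub outside them. The total weight over all segments is $O(g+k+1)$. Thus $O(\kappa)$ further cuts, made next to vertices outside the fingers, give segments of weight at most $2\ell$.

For each such segment, close the holes in its fingers and in the fillings of its strand, and let the other holes be the open faces. This chart is light. Bypassing each finger alongside its gap shows that the segment is homotopic to a curve with at most $2\ell$ wall crossings. By the choice of $\ell$, we can guess these crossings, and Lemma~\ref{lemma-guess}(a) applies.
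\end{proof}

There may be many rings, but most of them are parallel. Suppose that two rings contain cycles that bound an annulus. The union of this annulus, the two rings and the fillings of their clusters is a \emph{zone} if it has an annular neighborhood, contains at most $\ell$ holes, and does not contain $f_0$. The subgraph drawn in a zone is a connected plane graph with at most $\ell+2$ faces of length other than four. The \emph{coloring} of the zone is the one returned by Lemma~\ref{lemma-fpt} when the two rings are precolored by $\varphi$.

\begin{lemma}\label{lemma-rings}
There are $O(\kappa)$ disjoint zones that contain all but $O(\kappa)$ rings, and the coloring of each of them can be guessed.
\end{lemma}
\begin{proof}
Ignore the at most $k/\ell$ rings whose fillings contain more than $\ell$ holes in total. Since no ring is small, none of the others consists of two clusters joined by a single edge. Hence each of them contains a \emph{core}, a cycle passing once through each of its edges $e_X$.

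If a core bounds a disk avoiding $f_0$, then this disk together with the fillings of the ring contains more than $\ell$ holes. So there are at most $k/\ell$ innermost such disks. Mark a point in each of them, and mark the center of $f_0$. By Observation~\ref{obs-par}, the cores form $O(\kappa)$ parallel classes. View each class as a sequence in which rings, with their fillings, alternate with the regions between them. Discard at most $k/\ell$ terms in total so that each remaining interval contains at most $\ell$ holes.

Let $C_1,\ldots,C_q$ be the rings of an interval. If $q\ge4$, take the zone between $C_2$ and $C_{q-1}$. At most three rings of each interval are left out, and it remains to guess $C_2$; the ring $C_{q-1}$ is symmetric, and the region between them can then be guessed as well.

Let the open faces be the holes outside the interval. The cores have labels different from $1$, as otherwise their rings would be small. Thus going once around a ring gives a lifted strand whose first and last clusters have the same projection. Follow a path in $T$ from the core of $C_2$ until it first reaches the core of $C_1$ or $C_3$. This path can be guessed, and it stays in the annulus between the latter two cores. Hence it conjugates the core of $C_2$ to the core it reaches, or to its reverse. Lemma~\ref{lemma-guess}(b) or (c) now applies, with $R$ and $R'$ being lifts of this path.
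\end{proof}

\section{Tree decompositions with known bags}\label{sec-alg}

We use the fact that a $p$-vertex graph of Euler genus $g$ has treewidth at most $2\sqrt{(2g+3)p}$; see Dujmovi\'c, Morin and Wood~\cite{dmw}. The next lemma adapts an argument from~\cite{epp1,dmw}. A \emph{root path} in a rooted forest is a path from a vertex to its root.

\begin{lemma}\label{lemma-td}
If a connected graph of Euler genus at most $g$ has a rooted spanning forest with $K$ components, then it has a tree decomposition in which each bag is a union of $O(\sqrt{(g+1)(g+K)})$ root paths.
\end{lemma}
\begin{proof}
Take a 2-cell drawing of Euler genus at most $g$, and add edges until all faces have length at most three. Let $D$ be the spanning subgraph of the dual formed by the edges that do not cross the forest. It is connected and subcubic, and its cycle space has dimension at most $g+K-1$. Deleting leaves and suppressing vertices of degree two leaves $O(g+K)$ vertices. Thus $D$ has a tree decomposition of width $O(\sqrt{(g+1)(g+K)})$.

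In each bag, replace each face by the root paths of its vertices. Every edge is then contained in a bag. A vertex $v$ appears in the bags that contained a face incident with the subtree rooted at $v$. A closed curve drawn closely around this subtree visits exactly these faces and crosses the forest at most once. Hence these faces induce a connected subgraph of $D$, and the bags containing $v$ form a subtree.
\end{proof}

We do not need to find this decomposition. A \emph{partial coloring} below is an $L$-coloring of an induced subgraph.

\begin{lemma}\label{lemma-dp}
Let $\mathcal G$ be a given family of partial colorings of $H$. Suppose that for some $L$-coloring $\varphi'$ and some tree decomposition of $H$, the restriction of $\varphi'$ to every bag belongs to $\mathcal G$. Then an $L$-coloring of $H$ can be found in time $|\mathcal G|^2n^{O(1)}$.
\end{lemma}
\begin{proof}
A \emph{state} is a pair $(\psi,C)$, where $\psi\in\mathcal G$ and $C$ is a component of the subgraph left uncolored by $\psi$. Process the states in order of increasing $|C|$. Declare $(\psi,C)$ \emph{solved} if some $\psi'\in\mathcal G$ colors the neighborhood $N(C)$ in the same way as $\psi$, colors a vertex of $C$, and has all its states $(\psi',C')$ with $C'\subseteq C$ solved. In this case, combining $\psi'$ with the stored colorings of the components $C'$ extends $\psi$ to $C$, and we store the extension. If all states of some $\psi$ are solved, we obtain an $L$-coloring of $H$.

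Suppose that $\psi$ is the restriction of $\varphi'$ to a bag $B$. The bags meeting $C$ form a subtree, and the one nearest to $B$ contains $N(C)$. Taking $\psi'$ to be the restriction of $\varphi'$ to this bag shows, by induction on $|C|$, that $(\psi,C)$ is solved.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma-step}]
Let $\FF$ consist of $\FF_1$ and the outcomes of the guesses from Lemma~\ref{lemma-rings}. Let $\varphi'$ be the union of the colorings of the zones and of the colorings $\psi_X$ of the outer clusters outside the zones. Every edge not drawn in one of these zones or fillings has both ends colored as in $\varphi$. Hence $\varphi'$ is an $L$-coloring of $H$.

Contract each of these zones and fillings to a vertex. For a cluster $X$ outside the zones, let its parent be the vertex containing the tail of $e_X$. Give no parent to the zones, to $\{v_0\}$, and to one cluster of each ring outside the zones. We obtain a rooted spanning forest with $O(\kappa)$ components, whose downward paths avoiding the zones are strands.

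The \emph{cost} of a strand is the least number of substrands with colorings in $\FF_1$ that cover its clusters. As long as the remaining forest contains a strand of cost greater than $2c$, choose one whose first cluster is deepest, and detach and set aside the subtree rooted at this cluster. The root paths of the detached tree have cost at most $2c+1$. If this happens $K$ times, then the $K$ chosen strands are disjoint, and Lemma~\ref{lemma-count} gives $2cK\le c(K+\kappa)$. Thus $K\le\kappa$.

We end up with $O(\kappa)$ trees such that on every root path, $\varphi'$ is a union of at most $2c+1$ members of $\FF$. Apply Lemma~\ref{lemma-td} and undo the contractions. This gives a tree decomposition of $H$ such that on every bag, $\varphi'$ is a union of $O(\sqrt{(g+1)\kappa})$ members of $\FF$. The algorithm runs Lemma~\ref{lemma-dp} on the family of all partial colorings that are unions of this many members of $\FF$. If it finds no coloring, then none exists.
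\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-maingen}]
The first bound is Lemma~\ref{lemma-fpt}. For the second one, delete from $H$ the edges crossed by a spanning tree of the dual. The remaining graph has a 2-cell drawing with one face, and we color it using Lemma~\ref{lemma-fpt}. Return the edges one at a time, always at a leaf of the remaining dual tree, and apply Lemma~\ref{lemma-step} each time. If some subgraph has no coloring, then neither does $H$.

Each intermediate graph has at most one face that is not a face of $H$. Hence the total time is $n^{O(\sqrt{(g+1)\kappa})}$. If $g>k$, this is $n^{O(g)}$. Otherwise,
$$\sqrt{(g+1)\kappa}\,\log n=O\Bigl((g+1)\log n+\sqrt{(g+1)k\log(k+2)\log n}\Bigr).$$
Running both algorithms in parallel gives the minimum of the two bounds.
\end{proof}

\section{Hardness in the plane}\label{sec-hard}

Marx, Pilipczuk and Pilipczuk~\cite{mpp} showed for planar Steiner Tree that gadgets of exponential size can carry many bits at a small cost in the parameter. We use this idea with different gadgets.

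A \emph{charging instance} is a connected loopless plane multigraph $G$ with positive integer edge weights $w$ and non-negative integer vertex capacities $c$. It is \emph{feasible} if each edge can be charged to one of its ends so that the weight charged to each vertex is at most its capacity. For the connection between this problem and all-or-nothing flows, which we use next, see~\cite{bcw}.

\begin{lemma}\label{lemma-charge}
Given a 3-CNF formula with $N$ clauses and a positive integer $r\le N$, one can construct in polynomial time a charging instance with $O(N^2/r)$ edges and with weights and capacities at most $2^{O(r)}N^{O(1)}$ that is feasible exactly when the formula is satisfiable.
\end{lemma}
\begin{proof}
Express the formula by $O(N)$ equations in $O(N)$ unknowns with values in $\{0,1\}$. Complementary literals sum to $1$, and the literals of each clause together with two new unknowns sum to $3$. After padding, divide both the equations and the unknowns into $p=O(N/r)$ blocks of size $r$. Give the equations of each block the weights $9^0,\ldots,9^{r-1}$. For an unknown $x$, let $\mu_i(x)$ be the total weight of the equations in blocks $i+1,\ldots,p$ that contain $x$. Let $M=4pr9^r$.

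The vertices are the points $(i,j)$ of a $p\times p$ grid and a vertex $o$ in its outer face, which is also denoted by $(0,j)$ and $(p+1,j)$ for every $j$. There are two kinds of directed edges.
\begin{itemize}
\item For the unknown $x$ in position $q\in\{0,\ldots,r-1\}$ of block $j$ and for $0\le i\le p$, an edge from $(i,j)$ to $(i+1,j)$ of weight $2^qM+\mu_i(x)$.
\item For each equation of block $i$ and for $1\le j<p$, three edges from $(i,j)$ to $(i,j+1)$, each with the weight of this equation.
\end{itemize}
The \emph{demand} of $(i,p)$ is the weighted sum of the right-hand sides in block $i$. The other grid vertices have demand zero, and the demand of $o$ makes the total zero. A set of edges is \emph{balanced} if at each vertex its entering weight minus its leaving weight equals the demand.

A solution of the equations gives a balanced set: take the edges of the unknowns equal to $1$, and for each equation take as many edges leaving column $j$ as its partial sum over the first $j$ blocks. Conversely, consider a balanced set at a grid vertex. The terms other than $2^qM$ sum to less than $M$ in absolute value. So the terms $2^qM$ cancel, and the same unknowns enter and leave. What remains is a vanishing combination of distinct powers of $9$ with coefficients in $[-3,8]$, so all coefficients vanish. Hence the horizontal edges record the partial sums, and the equations hold.

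Charge the edges of a set to their tails and all other edges to their heads. Let the capacity of a vertex be the weight of all edges entering it minus its demand; this is non-negative. The set is balanced exactly when every vertex is charged its capacity. The capacities sum to the total weight, so this holds exactly when no capacity is exceeded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-hard}]
We convert the instance $G$ from Lemma~\ref{lemma-charge}, with its edges directed, to a plane graph with $2|E(G)|$ faces of length six. The size of this graph will be polynomial in $|E(G)|$ and the capacities.

\medskip\noindent\emph{A diagram with crossings.}
Let $x$ be a vertex of $G$ with edges $e_1,\ldots,e_d$ in counterclockwise order. In a thin annulus around $x$, place nodes $(x,i,t)$ for $0\le i\le d$ and $0\le t\le c(x)+1$. Those with the same $i$ lie on a radial segment, and $e_i$ passes between segments $i-1$ and $i$. Join $(x,i-1,t)$ to $(x,i,t)$ by an \emph{inner path}, and to $(x,i,\min(t+w(e_i),c(x)+1))$ by an \emph{outer path}. Each path consists of three directed \emph{links}. The middle links are short disjoint segments across $e_i$, with all inner ones closer to $x$ than all outer ones. Choose a point $p_{x,e_i}$ of $e_i$ between these two groups. Add a \emph{closing link} from $(x,d,c(x)+1)$ to $(x,0,0)$. All these links run monotonically counterclockwise around $x$.

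For each edge $e$ from $x$ to $y$, add a clockwise cycle $Z_e$ of links. It closely surrounds the part of $e$ between $p_{x,e}$ and $p_{y,e}$ together with the middle links crossing this part. Put $b_{x,e}=0$ and $b_{y,e}=-1$. Each link has a \emph{bound}: it is $b_{x,e}$ or $b_{y,e}$ for the outer middle links across $e$ at the respective end, $1$ for the closing links, and $0$ otherwise.

Middle and closing links are not crossed by other links. Every other link lies on a cycle $Z_e$ or has a unique end of the form $(x,i,t)$, its \emph{owner}. If two links cross, then either one lies on a cycle $Z_e$, or their owners have the same $x$ and $i$. In the former case, the other link is \emph{dominant}; in the latter, the one with smaller $t$ is, with ties broken arbitrarily. Subdivide the crossed links, keeping their owners, so that each is crossed at most once and crossing links have no common end.

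\medskip\noindent\emph{The graph.}
Precolor all nodes by $0$. For an even integer $j$, a \emph{$j$-rod} is a directed path with a node at one or both ends. It consists of $|j+6|$ edges next to a node, precolored so that their increments sum to $j+6$, and six further edges. Its length is even, and its total increment can be any of $j,j+2,\ldots,j+12$ compatible with the colors of its ends.

Replace each uncrossed link with bound $b$ by a $6b$-rod. If a dominant link $uu'$ crosses a link $vv'$, put an uncolored vertex $z$ at the crossing. Use a $0$-rod from $u$ to $z$, a $(-4)$-rod from $z$ to $u'$, a $2$-rod from $v$ to $z$, and a $(-6)$-rod from $z$ to $v'$. The total increment along either link is then at least $-4$ and divisible by six. Thus in every extension of the precoloring, the total increment along each link is at least six times its bound.

We now have a connected bipartite plane graph. In the face containing each point $p_{x,e}$, draw a 6-cycle around this point, sharing one vertex with the boundary. Fill every face other than these hexagons as follows. If its length is $2q$, insert $q$ concentric cycles of length $2q$. Join corresponding positions of successive cycles, starting from the boundary walk, and add a vertex adjacent to every second vertex of the last cycle. All new faces have length four.

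A coloring of the boundary with winding zero extends to the new vertices. Indeed, let $h_0$ be its heights along the boundary walk, with maximum $A$. On the $j$-th cycle, use the minimum of $h_0+j$ and the element of $\{A,A+1\}$ with the same parity. The last cycle then alternates between $A$ and $A+1$, so the central vertex can be colored.

\medskip\noindent\emph{From a coloring to a charging.}
Let $6a_{x,e}$ be the counterclockwise winding of the hexagon around $p_{x,e}$. The total increment along a counterclockwise cycle is the sum of the windings of the hexagons inside it. For an edge $e$ from $x$ to $y$, the cycle $Z_e$ gives $a_{x,e}+a_{y,e}\le0$. Hence $a_{x,e}\le b_{x,e}$ or $a_{y,e}\le b_{y,e}$; charge $e$ to an end where this holds.

Suppose that the set $E_x$ of edges charged to some vertex $x$ has weight greater than $c(x)$. From $(x,0,0)$, follow outer paths across the edges of $E_x$ and inner paths across the other edges. We arrive at $(x,d,c(x)+1)$ and return by the closing link. This cycle encloses exactly the hexagons around $p_{x,e}$ for $e\in E_x$. Thus $\sum_{e\in E_x}a_{x,e}\ge1+\sum_{e\in E_x}b_{x,e}$, a contradiction.

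\medskip\noindent\emph{From a charging to a coloring.}
Give $(x,i,t)$ height $6$ if the edges among $e_1,\ldots,e_i$ charged to $x$ have weight at least $t$, and height $0$ otherwise. Give the same height to the ends of the links it owns, and give height $0$ to the nodes of the cycles $Z_e$. At a crossing, the heights of the dominant link and of the other link are $(0,0)$, $(6,0)$ or $(6,6)$. Give $z$ height $2$, $6$ or $8$, respectively.

Prescribe for each rod the height difference of its ends, with one correction. If an edge $e$ from $x$ to $y$ is charged to $y$, add $6$ on the outer middle links across $e$ at $x$, and subtract $6$ on those at $y$. Heights do not decrease along inner paths, or along outer paths at the end to which the edge is charged. They increase by $6$ along the closing links. It follows that every rod can realize its prescribed increment.

The two groups of corrected links cross $e$ in opposite directions. Hence, before the hexagons are inserted, all faces have winding zero, except that those containing the points $p_{x,e}$ may have winding $\pm6$. Color each hexagon so that it takes over this winding, and extend the coloring to the filled faces.
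\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-region}]
Suppose that $\varepsilon=\min(\alpha-1/2,\alpha+\beta-1)$ is positive. If $k\le\log n$, then the first bound of Theorem~\ref{thm-main} is polynomial. Otherwise $k^\alpha\log^\beta n\ge k^{1/2+\varepsilon}\log^{1/2}n$, and the second bound suffices.

If $\varepsilon<0$, then there is $\tau\in(0,1)$ with $\alpha(2-\tau)+\beta\tau<1$. Theorem~\ref{thm-hard} with $r=\lceil N^\tau\rceil$ gives $k=O(N^{2-\tau})$ and $\log n=O(N^\tau)$. So 3-CNF formulas with $N$ clauses could be decided in time $2^{O(N^{1-\delta})}$ for some $\delta>0$. Every CNF formula of length $N$ reduces to a 3-CNF formula with $O(N)$ clauses.
\end{proof}

\section{Concluding remarks}\label{sec-final}

The polynomial factors in our second algorithm are large, and Theorem~\ref{thm-old} is more practical for small parameters. The program from Lemma~\ref{lemma-fpt}, on the other hand, can be solved quickly. For a fixed real vector $z$, it is a system of difference constraints. The Bellman--Ford algorithm either solves it or returns a negative cycle, which is a linear inequality violated by $z$. We can use this separation oracle in the algorithm of Dadush~\cite{dad}, as Bang et al.\ do with theirs. For fixed $g+k$, this takes time $O(n^2\pll n)$, which removes the factor $\gamma(|S|)$ from Theorem~\ref{thm-old}.

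Two gaps remain. The instances from Theorem~\ref{thm-hard} satisfy $\sqrt{k\log n}=O(N)$ whenever $r\ge\log N$, and we do not know whether the additional factor $\sqrt{\log k}$ in our exponent is needed. Also, our lower bound concerns only the plane, so it does not show that the joint dependence on $g$ and $k$ in the second bound is optimal.

\end{document}
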